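\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceq}{\coloneqq}
\newcommand{\Ros}{R^{\mathrm{os}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Maj}{Maj}

\title{Optimal Classical Fingerprinting with Private Coins}
\author{Claude}
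\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{fingerprinting} problem, two parties with private coins each send one message to a referee, who must decide whether their $n$-bit inputs are equal. It has been known since 1996 that $\Theta(\sqrt n)$ bits are necessary and sufficient, but the leading constant has remained open. This constant is the limit against which quantum fingerprinting experiments are measured. For errors near $10^{-5}$, the lower bound in use is about $1.7\sqrt n$ and the benchmark protocol sends $32\sqrt n$ bits.

We show that for one-sided error $1/q$, where $q$ is any fixed prime power, the optimal total communication is
\[ 2\sqrt{n\log_2 q}+\Theta(\log n). \]
For two-sided error $\eps$, we show that the leading term is $2\sqrt{n\log_2(1/\eps)}$, up to a relative error that vanishes polynomially with $\eps$. At $\eps=10^{-5}$, the leading constants of our upper and lower bounds both round to $8.15$. The same leading terms hold for the \emph{information leaked} to the referee. For every error $\eps<1/2$, we determine the complexity up to an absolute constant factor and an additive logarithmic term.

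Our optimal protocols are explicit and combine \emph{rank-metric codes} with \emph{small-bias sets}. The lower bounds come from a single inequality that is valid at every input length.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

\emph{Fingerprinting} lets two long strings be compared through short summaries. We consider it in the simultaneous message model of Yao~\cite{Yao79}. Alice holds $x\in\zo^n$ and Bob holds $y\in\zo^n$. Each sends one message to a referee, who must decide whether $x=y$. With shared randomness, $O(1)$ bits suffice, and Yao asked how many are needed when all coins are private. Ambainis~\cite{Amb96} gave a protocol with $O(\sqrt n)$ bits. Newman and Szegedy~\cite{NS96} proved an $\Omega(\sqrt n)$ lower bound, which Babai and Kimmel~\cite{BK97} simplified and generalized. Information complexity was later introduced to prove a direct sum theorem for this problem~\cite{CSWY01}.

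The constant in front of $\sqrt n$ matters in quantum communication. Quantum fingerprints need only $O(\log n)$ qubits~\cite{BCWW01}, and optical experiments have tested this separation on inputs of up to a few gigabits~\cite{XAW15,GXY16,ZXLQ21}. At such sizes, whether an experiment beats all classical protocols depends on the constant. Since it was unknown, experiments have been compared both with a best known protocol and with a much smaller proven lower bound. Xu et al.~\cite{XAW15} point out that the optimality of the former is unproven, and the gap persists in recent work~\cite{Kam26}.

For $0<s<c\le1$, a \emph{$(c,s)$-protocol} is a private-coin protocol that accepts every pair $(x,x)$ with probability at least $c$, and every pair $(x,y)$ with $x\ne y$ with probability at most $s$. We write $a$ and $b$ for the lengths of Alice's and Bob's messages. Let $R_\eps(n)$ be the least value of $a+b$ over $(1-\eps,\eps)$-protocols (\emph{two-sided error}). Let $\Ros_\eps(n)$ be its least value over $(1,\eps)$-protocols (\emph{one-sided error}). All logarithms are binary.

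Guan et al.~\cite{GXY16} and Arrazola and Touchette~\cite{AT16} optimized the argument of Babai and Kimmel. The stronger of the two bounds is $R_\eps(n)\ge(1-2\eps)\sqrt{2n\log e}-O(1)$~\cite{AT16}, whose constant never exceeds $1.70$. The benchmark protocol sends $32\sqrt n$ bits at errors near $10^{-5}$~\cite{GXY16,ZXLQ21,Kam26}. Scott, Walgate and Sanders~\cite{SWS05} found optimal one-sided protocols for some very small input sets. Lalonde, Mande and de Wolf~\cite{LMW21} obtained optimal leading constants for Equality in several models where Alice can talk to Bob. We obtain the optimal constant for simultaneous messages.

\begin{theorem}\label{thm:main}
For every fixed prime power $q$,
\[ \Ros_{1/q}(n)=2\sqrt{n\log q}+\Theta(\log n). \]
In particular, $\Ros_{1/2}(n)=2\sqrt n+\Theta(\log n)$. Moreover, for all $n\ge2$ and $0<\eps<1/2$, both $R_\eps(n)$ and $\Ros_\eps(n)$ equal
\[ \bigl(2\pm O(\eps^{0.475})\bigr)\sqrt{n\log(1/\eps)}\ \pm\ O(\log(n/\eps)), \]
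where the implied constants are absolute.
\end{theorem}

This follows from a tradeoff between the two message lengths. Let
\[ d(c\|s)\ceq c\log\frac cs+(1-c)\log\frac{1-c}{1-s} \]
be the binary relative entropy, so that $d(1\|1/q)=\log q$. Let $A\le a$ be the mutual information between a uniformly random input and Alice's message on that input, and define $B\le b$ in the same way for Bob.

\begin{theorem}\label{thm:tradeoff}
Let $n\ge2$.
\begin{enumerate}[itemsep=2pt]
\item (Achievability.) Let $q$ be a prime power, and let $a_0,b_0>0$ satisfy $a_0b_0\ge n\log q$. There is an explicit $(1,1/q)$-protocol with
\[ a\le a_0+O(\log(nq))\qquad\text{and}\qquad b\le b_0+O(\log(nq)). \]
\item (Converse.) Every $(c,s)$-protocol satisfies
\[ (A+1)(B+1)\ \ge\ d(c\|s)\cdot\bigl(n-\log(4n/s)\bigr). \]
\end{enumerate}
\end{theorem}

Table~\ref{tab:constants} lists the resulting constants. For a fixed two-sided error our bounds do \emph{not} coincide exactly. They differ by about one percent at $\eps=10^{-2}$, and by a factor of $\sqrt3$ at $\eps=1/3$.

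\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
Error & Lower bound of~\cite{AT16} & Our lower bound & Our protocol\\ \hline
$1/2$, one-sided & -- & $2$ & $2$\\
$1/3$, two-sided & $0.57$ & $1.15$ & $2$\\
$10^{-2}$, two-sided & $1.66$ & $5.10$ & $5.16$\\
$10^{-5}$, two-sided & $1.70$ & $8.15$ & $8.15$
\end{tabular}
\caption{Coefficients of $\sqrt n$ in the total communication, rounded to two decimals. The four protocols use $q=2$, $2$, $101$ and $100003$. For the second row see Remark~\ref{rem:two-sided}.}
\label{tab:constants}
\end{table}

Our protocols follow the row-and-column pattern of Ambainis~\cite{Amb96} (see also~\cite{NS96,BK97}). There the input is encoded by an error-correcting code and written in a square array. Alice sends a random row, Bob sends a random column, and the referee compares the common entry. If the rows are sent in full, then a large distance forces a low rate, and a constant factor is lost. A product of two Reed--Solomon codes avoids this loss when $\log n\ll\log(1/\eps)\ll n$, because its rows and columns have short descriptions. At constant error its alphabet is too large.

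We encode $x$ as a matrix $M_x$ over $\F_q$ and use the array with entries $v^{\top}M_xu$, in the spirit of Freivalds' test~\cite{Fre79}. A row is described by $M_xu$ and a column by $v^{\top}M_x$. Drawing $u$ and $v$ from small-bias sets~\cite{NN93,AGHP92} makes the indices cheap to send. The arrays of $x$ and $y$ then differ in nearly a $1-1/q$ fraction of their entries, unless $M_x-M_y$ has low rank. The rank-metric codes of Delsarte~\cite{Del78} and Gabidulin~\cite{Gab85} exclude low-rank differences, and cost only logarithmically many extra bits per message.

\paragraph{Information Cost and the Lower Bound.}
Babai and Kimmel~\cite{BK97} showed that $O(b)$ independent copies of Alice's message determine her input. For one-sided error and worst-case message lengths, their sampling argument can be tuned to give the leading term of our converse. To handle two-sided error and information cost, we count the copies differently.

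As long as the input is still hidden, each new copy reveals about $d(c\|s)$ bits about Bob's message on the same input. By the chain rule, this can last for only about $B/d(c\|s)$ steps. Such a use of the chain rule is familiar from correlation rounding and de Finetti theorems~\cite{RT12,BH13}. On the other hand, uncovering the input takes about $n/A$ copies on average. We make this precise with a likelihood-ratio stopping rule and Wald's identity~\cite{Wal44}.

The relative entropy gives the right order of growth even when the error approaches $1/2$.

\begin{theorem}\label{thm:all-errors}
Let $n\ge2$, $0<\eps<1/2$ and $D\ceq d(1-\eps\|\eps)$. Then, with absolute implied constants,
\[ 2\sqrt{nD}-O(\log(n/\eps))\ \le\ R_\eps(n)\ \le\ O\bigl(\sqrt{nD}+\log(n/\eps)\bigr). \]
\end{theorem}

Our results also apply to three related settings. Details are at the end of Section~\ref{sec:info}.

\begin{description}[wide=0pt]
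\item[Information Leakage:]
The leakage of a protocol is the largest mutual information, over all input distributions, between the inputs and the messages. Arrazola and Touchette~\cite{AT16} bounded it from below by compressing the messages. At $\eps=10^{-2}$ their bound evaluates to about $0.20\sqrt n$~\cite{Kam26}. We show that the optimal coefficient of $\sqrt n$ at this error lies between $5.09$ and $5.17$.

\item[Direct Sums:]
Chakrabarti, Shi, Wirth and Yao~\cite{CSWY01} proved that $t$ instances of Equality need $\Omega(t\sqrt n)$ bits. With one-sided error $1/q$ on each instance, we find that the cost per instance is $2\sqrt{n\log q}\pm O(\log(nq))$ for every $t$ and every prime power $q$.

\item[Restricted Quantum Protocols:]
An $\Omega(\sqrt n)$ bound is known when one of the two messages is quantum (see~\cite{BGK15}, following~\cite{GRW08}). It is also known when both are quantum but the referee measures one and then the other~\cite{HKL25}. Our converse holds unchanged in both models. So at one-sided error $1/q$, with $q$ a prime power, neither model improves the leading constant.
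\end{description}

\paragraph{Organization.}
Section~\ref{sec:template} analyzes a template protocol, and Section~\ref{sec:optimal} instantiates it to prove achievability. Section~\ref{sec:near-half} gives a protocol for errors close to $1/2$. Section~\ref{sec:info} proves the converse and deduces Theorems~\ref{thm:main} and~\ref{thm:all-errors}. Section~\ref{sec:conc} lists open questions.

\subsection{Preliminaries}\label{sec:prelim}

\begin{notation}
We write $[n]\ceq\{1,\dots,n\}$, and $\one[E]$ for the indicator of an event $E$. Entropy and mutual information are denoted by $H$ and $I$. In a protocol, Alice sends $\alpha\in\zo^a$ drawn from a distribution $P_x$, and Bob independently sends $\beta\in\zo^b$ drawn from $Q_y$. The referee accepts with a probability that depends only on $(\alpha,\beta)$. We assume $n\ge2$ throughout.
\end{notation}

\noindent\textbf{Small-bias distributions.}
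Fix a nontrivial additive character $\psi$ of $\F_q$. A random vector $u\in\F_q^m$ is \emph{$\eta$-biased} if $|\E\psi(\lambda^\top u)|\le\eta$ for every nonzero $\lambda\in\F_q^m$.

\begin{proposition}\label{prop:kernel}
If $u$ is $\eta$-biased and $G$ is a matrix of rank $\rho$ over $\F_q$, then $\Pr[Gu=0]\le q^{-\rho}+\eta$.
\end{proposition}
\begin{proof}
The indicator $\one[Gu=0]$ is the average of $\psi(\lambda^\top u)$ over the $q^\rho$ vectors $\lambda$ in the row space of $G$. The zero vector contributes $q^{-\rho}$. The remaining vectors together contribute at most $\eta$ in expectation.
\end{proof}

\noindent\textbf{Gaps between primes.}
We use the following theorem only to pass from prime powers to general errors.

\begin{proposition}[\cite{BHP01}]\label{prop:primes}
For all sufficiently large $z$, the interval $[z-z^{0.525},z]$ contains a prime.
\end{proposition}

\section{Template Protocol and its Analysis}\label{sec:template}

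The template has two ingredients. The first is a codebook $\{M_x: x\in\zo^n\}$ of $m\times\ell$ matrices over $\F_q$ with \emph{rank distance} $r$. This means that $M_x-M_y$ has rank at least $r$ whenever $x\ne y$. The second is a pair of $\eta$-biased random vectors $u\in\F_q^\ell$ and $v\in\F_q^m$, each computed from a random seed.

\begin{algorithm}[h]
\caption{Template protocol on inputs $x$ and $y$}\label{alg:template}
\begin{algorithmic}[1]
\State Alice draws $u$. She sends its seed and the vector $f\ceq M_xu\in\F_q^m$.
\State Bob draws $v$ independently. He sends its seed and the vector $g\ceq M_y^\top v\in\F_q^\ell$.
\State The referee accepts if and only if $v^\top f=g^\top u$.
\end{algorithmic}
\end{algorithm}

Apart from the seeds, Alice sends $\lceil m\log q\rceil$ bits and Bob sends $\lceil\ell\log q\rceil$ bits.

\begin{theorem}\label{thm:template}
Algorithm~\ref{alg:template} always accepts when $x=y$. When $x\ne y$, it accepts with probability at most $1/q+q^{-r}+2\eta$.
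\end{theorem}
\begin{proof}
Let $\Delta\ceq M_x-M_y$. The referee accepts exactly when $v^\top\Delta u=0$, which always holds if $x=y$.

Let $x\ne y$. By Proposition~\ref{prop:kernel}, $\Pr[\Delta u=0]\le q^{-r}+\eta$. For each $u$ with $\Delta u\ne0$, the matrix $(\Delta u)^\top$ has rank one, so the same proposition gives $\Pr_v[v^\top\Delta u=0]\le1/q+\eta$. Adding the two bounds proves the claim.
\end{proof}

For a first example, take all $m\times m$ matrices as the codebook, and let $u$ and $v$ be uniform. Then $m\approx\sqrt{n/\log q}$, $r=1$ and $\eta=0$. The vectors $f$ and $g$ already have the length we want, about $\sqrt{n\log q}$ bits each. However, sending $u$ and $v$ doubles the communication, and differences of rank one raise the error to $2/q-1/q^2$. The next section removes both losses.

\section{Optimal Protocol for Error $1/q$}\label{sec:optimal}

We prove the achievability part of Theorem~\ref{thm:tradeoff}. The first two propositions are standard, and we include their short proofs.

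\begin{proposition}[\cite{Del78,Gab85}]\label{prop:rank}
For $1\le r\le\ell\le m$, there is an explicit set of $q^{m(\ell-r+1)}$ matrices in $\F_q^{m\times\ell}$ with rank distance $r$.
\end{proposition}
\begin{proof}
Let $K\ceq\F_{q^m}$, and fix an $\F_q$-subspace $U\subseteq K$ of dimension $\ell$. A tuple $(\xi_0,\dots,\xi_{\ell-r})\in K^{\ell-r+1}$ defines an $\F_q$-linear map from $U$ to $K$ by
\[ z\mapsto\sum_{i=0}^{\ell-r}\xi_iz^{q^i}. \]
In fixed bases this map is an $m\times\ell$ matrix. For two distinct tuples, the difference of the maps is given by a nonzero polynomial of degree at most $q^{\ell-r}$. Its kernel therefore has dimension at most $\ell-r$, and its rank is at least $r$.
\end{proof}

\begin{proposition}[\cite{AGHP92}]\label{prop:bias}
For $m\ge1$ and $0<\eta<1$, there is an explicit $\eta$-biased vector in $\F_q^m$ whose seed takes at most $(qm/\eta)^2$ values.
\end{proposition}
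\begin{proof}
Let $N$ be the least power of $q$ with $N\ge m/\eta$, so that $N\le qm/\eta$. Let $\Tr$ be the trace from $\F_N$ to $\F_q$. The seed is a uniform pair $(z,w)\in\F_N^2$, and $u_j\ceq\Tr(zw^{j-1})$ for $j\in[m]$.

For $\lambda\ne0$ we have $\lambda^\top u=\Tr(z\lambda(w))$, where $\lambda(w)\ceq\sum_j\lambda_jw^{j-1}$. For each $w$ with $\lambda(w)\ne0$, this value is uniform in $\F_q$. Hence $\E\psi(\lambda^\top u)=\Pr[\lambda(w)=0]\le(m-1)/N\le\eta$.
\end{proof}

The error bound of Theorem~\ref{thm:template} is slightly larger than $1/q$. A weak but cheap second test removes the excess.

\begin{lemma}\label{lem:weak}
There is an explicit $(1,1-\frac1{8n})$-protocol with messages of $O(\log n)$ bits.
\end{lemma}
\begin{proof}
Let $N$ be a power of two with $2n\le N<4n$. View each input as the coefficient vector of a polynomial of degree less than $n$ over $\F_N$. Each player sends a uniform point of $\F_N$ and the value of their polynomial at that point. The referee rejects if the points are equal and the values differ.

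Equal inputs are never rejected. Distinct polynomials agree on fewer than $N/2$ points, so distinct inputs are rejected with probability at least $\frac1{2N}\ge\frac1{8n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}, part 1]
By symmetry we may assume $a_0\ge b_0$. Set
\[ m_0\ceq\min\{n,\lceil a_0/\log q\rceil\},\qquad \ell_0\ceq\min\{n,\lceil b_0/\log q\rceil\}. \]
Then $1\le\ell_0\le m_0$. We also have $m_0\ell_0\log q\ge n$. This is clear if $m_0=n$, and otherwise it follows from $a_0b_0\ge n\log q$. Next set
\[ r\ceq1+\lceil\log_q(16n)\rceil,\qquad m\ceq m_0+r-1,\qquad \ell\ceq\ell_0+r-1,\qquad \eta\ceq\frac1{32nq}. \]
Proposition~\ref{prop:rank} supplies $q^{m\ell_0}\ge2^n$ matrices with rank distance $r$, and we assign a distinct one to each input. The players run Algorithm~\ref{alg:template} with the vectors of Proposition~\ref{prop:bias}. They also run the protocol of Lemma~\ref{lem:weak} with fresh coins. The referee accepts if both tests accept.

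Equal inputs are always accepted. Distinct inputs are accepted with probability at most
\[ \frac1q\bigl(1+q^{1-r}+2q\eta\bigr)\Bigl(1-\frac1{8n}\Bigr)\le\frac1q\Bigl(1+\frac1{8n}\Bigr)\Bigl(1-\frac1{8n}\Bigr)\le\frac1q. \]

It remains to count bits. We have $m\log q\le a_0+\log(16n)+2\log q$, and likewise $\ell\log q\le b_0+\log(16n)+2\log q$. Since $\ell\le m=O(n)$, the seeds and the second test add $O(\log(nq))$ bits to each message.
\end{proof}

Given descriptions of the fields involved, all three parties run in time polynomial in $n$ and $\log q$.

\begin{remark}\label{rem:two-sided}
Suppose the referee of a $(1,1/q)$-protocol rejects outright with probability $1/(q+1)$, and otherwise acts as before. The resulting protocol has two-sided error $1/(q+1)$. Taking $q=2$ gives $R_{1/3}(n)\le2\sqrt n+O(\log n)$.
\end{remark}

\section{Protocol for Errors Close to $1/2$}\label{sec:near-half}

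When a small advantage over guessing is enough, the players can send a lossy description of a row or a column. We use the majority random access code~\cite{ALMO08}, and reduce its randomness by sampling as in~\cite{New91}. For $w,z\in\{\pm1\}^k$, let $w\circ z$ be their coordinatewise product.

\begin{lemma}\label{lem:masks}
For every odd $k$, there are a number $\mu\in[1/\sqrt{2k},1]$ and a multiset $W\subseteq\{\pm1\}^k$ of size $O(k^2)$ such that, for all $z\in\{\pm1\}^k$ and $j\in[k]$,
\[ 0.95\mu\ \le\ z_j\cdot\E_{w\in W}\bigl[w_j\Maj(w\circ z)\bigr]\ \le\ 1.05\mu. \]
\end{lemma}
\begin{proof}
For uniform $w\in\{\pm1\}^k$, the vector $w\circ z$ is uniform. The middle expression then equals the probability that $k-1$ uniform signs sum to zero, which is
\[ \mu\ceq2^{-(k-1)}\binom{k-1}{(k-1)/2}\ge\frac1{\sqrt{2k}}. \]
Let $W$ consist of independent uniform samples. By Hoeffding's inequality, a given pair $(z,j)$ violates the claim with probability at most $2\exp(-|W|/(1600k))$. There are $k2^k$ pairs, so $O(k^2)$ samples suffice.
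\end{proof}

\begin{proposition}\label{prop:near-half}
For $0<\gamma\le1/56$, we have $R_{1/2-\gamma}(n)=O(\gamma\sqrt n+\log n)$.
\end{proposition}
\begin{proof}
Let $k$ be the largest odd integer not exceeding $\min\{1/(56\gamma),\sqrt n\}$. Let $m$ be the least multiple of $k$ with $m^2\ge6n$. Then $m=O(\sqrt n)$ and $m/k=O(\gamma\sqrt n+1)$. The Gilbert--Varshamov rate at relative distance $1/4$ exceeds $1/6$. So there is a code $C\colon\zo^n\to\{\pm1\}^{m\times m}$ of relative distance at least $1/4$.

Alice picks a uniform row index $i$ and a uniform $w\in W$. She cuts row $i$ of $C(x)$ into blocks of length $k$. She sends $i$, the index of $w$, and the sign $\Maj(w\circ z)$ for each block $z$. Bob does the same with a uniform column $j$ of $C(y)$ and an independent element of $W$. Each message has $m/k+O(\log n)$ bits.

The referee takes Alice's sign for the block containing the entry $(i,j)$, and multiplies it by the coordinate of $w$ at the position of that entry. Call the result $Z_A$, and define $Z_B$ in the same way from Bob's message. Given $(i,j)$, these two signs are independent. By Lemma~\ref{lem:masks}, their conditional means are $\mu_AC(x)_{ij}$ and $\mu_BC(y)_{ij}$ for some $\mu_A,\mu_B\in[0.95\mu,1.05\mu]$. Thus $Z\ceq Z_AZ_B$ satisfies
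\begin{align*}
\E Z&\ge0.95^2\mu^2=0.9025\mu^2 &&\text{if }x=y,\\
\E Z&\le\bigl(\tfrac34\cdot1.05^2-\tfrac14\cdot0.95^2\bigr)\mu^2=0.60125\mu^2 &&\text{if }x\ne y.
\end{align*}
The referee accepts with probability $\frac12+\frac14(Z-\frac34\mu^2)$, which lies in $[0,1]$. In both cases the answer is correct with probability at least $\frac12+\frac{\mu^2}{28}\ge\frac12+\frac1{56k}\ge\frac12+\gamma$.
\end{proof}

\section{Information Cost and Fingerprinting}\label{sec:info}

Fix a $(c,s)$-protocol, and write $D\ceq d(c\|s)$. The second term in the definition of $d(c\|s)$ is at most zero, so
\begin{equation}\label{eq:D-upper}
D\le\log(c/s).
\end{equation}

\begin{definition}
Let $X$ be uniform in $\zo^n$, and let $\alpha\sim P_X$ and $\beta\sim Q_X$. The \emph{information costs} of the players are $A\ceq I(X;\alpha)$ and $B\ceq I(X;\beta)$. With $\bar P\ceq\E P_X$, the cost of a particular input $x$ is
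\[ A_x\ceq\E_{\alpha\sim P_x}\log\frac{P_x(\alpha)}{\bar P(\alpha)}. \]
Thus $A_x\ge0$ and $A=\E A_X$.
\end{definition}

\paragraph{Converse.}
We first show that the two messages on a common input are correlated whenever that input is hard to guess. This is an application of the data processing inequality.

\begin{lemma}\label{lem:one-test}
Let $Z$ be any random input, and let $\kappa\ceq\max_z\Pr[Z=z]$. Let $\alpha\sim P_Z$ and $\beta\sim Q_Z$ be independent given $Z$. Then
\[ I(\alpha;\beta)\ge D-\frac{\kappa\log e}{s}. \]
\end{lemma}
\begin{proof}
It suffices to prove $I(\alpha;\beta)\ge D-\log(1+\kappa/s)$. If $s+\kappa\ge c$, the right side is at most zero by~\eqref{eq:D-upper}. So assume $s+\kappa<c$.

Under the joint law of $(\alpha,\beta)$, the referee accepts with probability at least $c$. The product of the marginals is the law of the messages on inputs $(Z,Z')$, where $Z'$ is an independent copy of $Z$. Since $\Pr[Z=Z']\le\kappa$, the referee accepts under this law with probability at most $s+\kappa$.

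The mutual information is the relative entropy between these two laws. By data processing and the monotonicity of $d$,
\[ I(\alpha;\beta)\ge d(c\|s+\kappa)\ge c\log\frac c{s+\kappa}+(1-c)\log\frac{1-c}{1-s}\ge D-\log(1+\kappa/s).\qedhere \]
\end{proof}

Set
\[ h\ceq n-\log(2n/s). \]
The converse claims that $(A+1)(B+1)\ge D(h-1)$, so we may assume $h>1$.

Let $X$ be uniform. Given $X$, draw $\beta\sim Q_X$ and $\alpha_1,\dots,\alpha_n\sim P_X$, all independently. For $0\le t\le n$ define
\[ L_t\ceq\sum_{j=1}^t\log\frac{P_X(\alpha_j)}{\bar P(\alpha_j)}. \]
Let $\tau$ be the first $t\in[n]$ with $L_t\ge h$, and let $\tau\ceq n$ if there is none. We bound $\E\tau$ from below in terms of $A$, and from above in terms of $B$.

\begin{lemma}\label{lem:slow}
We have $(A+1)\E\tau\ge h-1$.
\end{lemma}
\begin{proof}
Write $\E_x$ for expectation given $X=x$. Given $x$, the event $\{\tau\ge j\}$ depends only on $\alpha_1,\dots,\alpha_{j-1}$. This gives Wald's identity
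\[ \E_xL_\tau=\sum_{j=1}^n\E_x\Bigl[\one[\tau\ge j]\log\frac{P_x(\alpha_j)}{\bar P(\alpha_j)}\Bigr]=A_x\E_x\tau. \]
Each ratio $\bar P(\alpha_j)/P_x(\alpha_j)$ has mean at most one. So $2^{-L_t}$ is a supermartingale given $x$, and $\E_x2^{-L_\tau}\le1$ because $\tau$ is bounded.

If $\tau<n$, then $L_\tau\ge h$. If $\tau=n$, we use the inequality $z\ge-2^{-z}$, which holds for all real $z$. In both cases
\[ L_\tau\ \ge\ h\cdot\one[\tau<n]-2^{-L_\tau}\ \ge\ h\Bigl(1-\frac\tau n\Bigr)-2^{-L_\tau}\ \ge\ h-\tau-2^{-L_\tau}, \]
where the last step uses $h\le n$. Taking expectations gives $(A_x+1)\E_x\tau\ge h-1$. By Jensen's inequality,
\[ \E\tau\ge\E\frac{h-1}{A_X+1}\ge\frac{h-1}{A+1}.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:fast}
We have $D\cdot\E\tau\le B+1$.
\end{lemma}
\begin{proof}
Let $F_j\ceq\one[L_j\ge h]$ and $V_t\ceq(\alpha_1,F_1,\dots,\alpha_t,F_t)$, with $V_0$ empty. The variable $V_n$ is a function of $(X,\alpha_1,\dots,\alpha_n)$, so it is independent of $\beta$ given $X$. By data processing and the chain rule,
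\begin{equation}\label{eq:chain}
B\ge I(V_n;\beta)=\sum_{t=0}^{n-1}I(\alpha_{t+1},F_{t+1};\beta\mid V_t)\ge\sum_{t=0}^{n-1}I(\alpha_{t+1};\beta\mid V_t).
\end{equation}

Fix $t<n$. Let $\mathcal V_t$ be the set of possible values of $V_t$ in which all the flags $F_j$ are zero. Then $\tau>t$ if and only if $V_t\in\mathcal V_t$.

Given $X$ and $V_t$, the messages $\alpha_{t+1}$ and $\beta$ are independent with laws $P_X$ and $Q_X$. So Lemma~\ref{lem:one-test} applies conditionally on $V_t=\nu$, with $\kappa=\max_x\Pr[X=x\mid V_t=\nu]$. We use it for $\nu\in\mathcal V_t$, and use nonnegativity of mutual information for all other $\nu$. This gives
\begin{equation}\label{eq:step}
I(\alpha_{t+1};\beta\mid V_t)\ge D\Pr[\tau>t]-\frac{\log e}{s}\sum_{\nu\in\mathcal V_t}\max_x\Pr[X=x,V_t=\nu].
\end{equation}

A value $\nu\in\mathcal V_t$ is determined by its sequence of messages $(\omega_1,\dots,\omega_t)$. If $\Pr[X=x,V_t=\nu]>0$, then $L_t<h$ on this event. (For $t=0$ this holds because $L_0=0<h$.) In that case
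\[ \Pr[X=x,V_t=\nu]=2^{-n}\prod_{j=1}^tP_x(\omega_j)\le2^{h-n}\prod_{j=1}^t\bar P(\omega_j). \]
The right side does not depend on $x$, and its sum over all message sequences is $2^{h-n}=s/(2n)$. So the term subtracted in~\eqref{eq:step} is at most $(\log e)/(2n)<1/n$. Substituting in~\eqref{eq:chain},
\[ B\ge D\sum_{t=0}^{n-1}\Pr[\tau>t]-1=D\cdot\E\tau-1.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}, part 2]
By Lemmas~\ref{lem:fast} and~\ref{lem:slow},
\[ (A+1)(B+1)\ge D(A+1)\E\tau\ge D(h-1)=D\bigl(n-\log(4n/s)\bigr).\qedhere \]
\end{proof}

Let $\Lambda\ceq\log(4n/s)$, and note that $D\le\Lambda$ by~\eqref{eq:D-upper}. The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:sum}
A+B\ \ge\ 2\sqrt{D\max\{n-\Lambda,0\}}-2\ \ge\ 2\sqrt{nD}-2\Lambda-2.
\end{equation}

\paragraph{The Logarithmic Term.}
Our protocol spends $O(\log n)$ bits on random seeds. The next lemma shows that such a cost is unavoidable for one-sided error.

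\begin{lemma}\label{lem:entropy}
Consider a $(1,\eps)$-protocol with $1\le a\le n-1$, and let $j\ceq\lfloor(n-1)/a\rfloor$. For uniform $X$ and $\alpha\sim P_X$,
\[ H(\alpha\mid X)\ge\frac{1-\eps}2\log j. \]
\end{lemma}
\begin{proof}
Let $S_x$ consist of the $j$ most likely messages in the support of $P_x$, with ties broken arbitrarily. If the support has fewer than $j$ elements, let $S_x$ be the whole support. There are at most $2^{aj}\le2^{n-1}$ nonempty sets of at most $j$ messages. So for at least half of the inputs $x$ there is a $y\ne x$ with $S_y=S_x$.

Fix such a pair. The input $(y,y)$ is always accepted, so every message in $S_y$ is accepted with probability one against $\beta\sim Q_y$. Hence $(x,y)$ is accepted with probability at least $P_x(S_x)$, and $P_x(S_x)\le\eps<1$.

It follows that $|S_x|=j$. The messages outside $S_x$ therefore have probability at most $1/j$ each, and total probability at least $1-\eps$. So $H(\alpha\mid X=x)\ge(1-\eps)\log j$. Averaging over $x$ completes the proof.
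\end{proof}

\paragraph{Matching the Bounds.}
Part 1 of Theorem~\ref{thm:tradeoff}, with $a_0=b_0=\sqrt{n\log q}$, shows that for every prime power $q\ge1/\eps$,
\begin{equation}\label{eq:upper}
\Ros_\eps(n)\le2\sqrt{n\log q}+O(\log(nq)).
\end{equation}
Also, $R_\eps(n)\le\Ros_\eps(n)$ for all $\eps<1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a prime power $q$. The upper bound on $\Ros_{1/q}(n)$ is~\eqref{eq:upper}. For the lower bound, take an optimal $(1,1/q)$-protocol. It has $a=O(\sqrt n)$ by~\eqref{eq:upper}, and $a\ge1$ because the answer must depend on $x$. We have
\[ a+b\ge H(\alpha)+B=A+B+H(\alpha\mid X). \]
The first inequality in~\eqref{eq:sum} gives $A+B\ge2\sqrt{n\log q}-O(1)$. For large $n$, Lemma~\ref{lem:entropy} applies with $j=\Omega(\sqrt n)$ and gives $H(\alpha\mid X)\ge\frac18\log n-O(1)$. This proves the first statement.

Now let $0<\eps<1/2$. There is a prime power $q$ with $1/\eps\le q\le(1+O(\eps^{0.475}))/\eps$. For $\eps$ below an absolute constant this follows from Proposition~\ref{prop:primes}, and otherwise a power of two will do. Since $\log(1/\eps)\ge1$, we get $\log q\le(1+O(\eps^{0.475}))\log(1/\eps)$. So~\eqref{eq:upper} gives the upper bound.

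For the lower bound, $\log(1-\eps)\ge-2\eps\ge-2\eps\log(1/\eps)$ implies
\[ d(1-\eps\|\eps)=(1-2\eps)\log\frac{1-\eps}\eps\ge(1-2\eps)^2\log(1/\eps). \]
By~\eqref{eq:sum}, $R_\eps(n)\ge2(1-2\eps)\sqrt{n\log(1/\eps)}-O(\log(n/\eps))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-errors}]
The lower bound is~\eqref{eq:sum}. For the upper bound, let $\gamma\ceq1/2-\eps$. The last display shows that $D\ge4\gamma^2\log(1/\eps)$. If $\gamma\le1/56$, then $\gamma\sqrt n\le\sqrt{nD}$, and we apply Proposition~\ref{prop:near-half}. If $\gamma>1/56$, then $\log(1/\eps)=O(D)$, and we apply~\eqref{eq:upper} with a power of two $q\in[1/\eps,2/\eps)$.
\end{proof}

\begin{remark}[Information leakage]
For independent uniform inputs $X$ and $Y$, the messages satisfy $I(X,Y;\alpha,\beta)=A+B$. So the leakage of every protocol lies between $A+B$ and $a+b$. By~\eqref{eq:sum}, Theorems~\ref{thm:main} and~\ref{thm:all-errors} also hold for the least possible leakage, with $\pm O(\log n)$ in place of $+\Theta(\log n)$.
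\end{remark}

\begin{remark}[Direct sums]
Consider a protocol for $t$ instances whose answer to each instance meets the $(c,s)$ guarantee on all inputs. We use the embedding of~\cite{CSWY01}. For each $i\in[t]$, the players obtain a $(c,s)$-protocol for one instance by placing it in position $i$ and filling the other positions with private uniform strings. Its information costs are $I(X_i;\alpha)$ and $I(Y_i;\beta)$. By independence of the coordinates, these sum over $i$ to at most $a$ and $b$, respectively. So~\eqref{eq:sum} gives $a+b\ge t(2\sqrt{nD}-2\Lambda-2)$. For $(c,s)=(1,1/q)$ with $q$ a prime power, running our protocol on each instance matches this up to $O(t\log(nq))$ bits.
\end{remark}

\begin{remark}[Quantum messages]
Let $\beta$ be a register of $b$ qubits whose state depends on Bob's input, with no prior entanglement. Let $B$ be its quantum mutual information with a uniform input, so that $B\le b$. Lemma~\ref{lem:slow} does not involve $\beta$. Lemmas~\ref{lem:one-test} and~\ref{lem:fast} use only data processing, the chain rule and nonnegativity of mutual information, and they condition only on classical variables. All of these steps remain valid, so part 2 of Theorem~\ref{thm:tradeoff} still holds.

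Suppose next that Alice also sends $a$ qubits. The referee measures them first, with a fixed measurement having finitely many outcomes, and then measures Bob's register depending on the outcome. Treat this outcome as $\alpha$. Holevo's bound gives $A\le a$, and the converse applies again.
\end{remark}

\section{Conclusion and Open Questions}\label{sec:conc}

The main question left open is the exact constant for a fixed two-sided error. At $\eps=1/3$ we place it between $2/\sqrt3$ and $2$. Does $R_{1/3}(n)/\sqrt n$ converge, and to what value?

For one-sided error, our protocols meet the converse when $1/\eps$ is a prime power, and the construction relies on the field. Is $\Ros_{1/6}(n)=(2+o(1))\sqrt{n\log6}$? A negative answer would show that the leading constant depends on the arithmetic of the error probability.

We have shown that the second-order term for one-sided error $1/q$ has order $\log n$, but we have not determined its coefficient. Finally, when $\log(1/\eps)$ is linear in $n$, our additive terms are as large as the main term. The exact tradeoff between the two message rates and the error exponent in that regime remains open.

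\end{document}
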